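\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[includehead,includefoot,margin=25mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
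\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}

\title[Lifting automorphism groups by the determinant]{Lifting the automorphism group of a smooth hypersurface by means of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Smooth hypersurfaces, automorphism groups, $F$-liftability, determinant.}

\begin{abstract}
Let $F$ be a complex form of degree $d\geq 3$ defining a smooth hypersurface $X$ of dimension $n\geq 1$, with $(n,d)\neq(1,3),(2,4)$. Gonz\'alez-Aguilera, Liendo and Montero proved that $\Aut(X)$ lifts to a linear group fixing $F$, for all such $F$, exactly when $\gcd(d,n+2)=1$. We give a short elementary proof of their theorem. The lifting is the kernel of a power of the determinant on the stabilizer of $F$. No Sylow subgroups or group cohomology are used, and individual automorphisms do not have to be lifted first. As a complement, we give a closed formula for a lifting of the group of linear automorphisms that holds over every field.
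\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface with equation $F=0$, of dimension $n\geq 1$ and degree $d\geq 3$. Outside the cases $(n,d)=(1,3),(2,4)$, its automorphisms form a finite subgroup $\Aut(X)$ of $\PGL(n+2,\CC)$. To study this group through linear representations and their invariants, one would like to represent its elements by matrices that fix $F$, in a way compatible with products. When this can be done, $\Aut(X)$ is called $F$-liftable. The notion is due to Oguiso and Yu, and it enters the classification of the groups acting on smooth quintic threefolds \cite{OY19} and on smooth cubic threefolds \cite{WY20}.

The purpose of this paper is to give a simpler proof of the main result of Gonz\'alez-Aguilera, Liendo and Montero \cite[Theorem~3.5]{GLM23}, which is Theorem~\ref{main} below: for $(n,d)$ as above, the condition $\gcd(d,n+2)=1$ is necessary and sufficient for $\Aut(X)$ to be $F$-liftable for all $X$.

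We know of two earlier proofs of the sufficiency. The original one, inspired by \cite{WY20}, proceeds in three stages. It lifts single automorphisms, then lifts Sylow $p$-subgroups according to whether $p$ divides $d$, $d-1$ or neither, and finally shows that these liftings generate a lifting of $\Aut(X)$. More recently, Xie and Zheng deduced the result from a Sylow criterion that also covers the case $\gcd(d,n+2)>1$ \cite[Theorem~1.3]{XZ26a}. They go through the same three stages, using a reduction to sums of Klein polynomials for the first, and restriction and corestriction in group cohomology for the last.

Our proof has none of these stages. Let $\Gamma$ be the group of \emph{all} matrices fixing $F$, which is an extension of $\Aut(X)$ by the group $\mu_d$ of $d$-th roots of unity, and let $m$ be the largest divisor of $|\Gamma|$ prime to $d$. A count of eigenvalues shows that the character $\det^m$ of $\Gamma$ takes values in $\mu_d$. On the scalars $\mu_d\subseteq\Gamma$ this character is $\lambda\mapsto\lambda^{m(n+2)}$, a bijection if $\gcd(d,n+2)=1$. Its kernel is then an $F$-lifting. Besides linear algebra and the classical description of $\Aut(X)$ recalled above, we only use that fewer than $r$ forms of positive degree in $r$ variables have a nontrivial common zero.

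As a complement, we show in Proposition~\ref{formula} that the count of eigenvalues can be traded for the classical properties of the discriminant. This gives a formula for the lifting that is valid over any field, even in characteristic dividing $d$. It is not needed for Theorem~\ref{main}.

\subsection*{Outline of the article}
Section~\ref{sec:stabilizer} contains the definitions and the example that gives the necessity. In Section~\ref{sec:determinant} we prove the one lemma that we need, and in Section~\ref{sec:main} we deduce the theorem. Section~\ref{sec:formula} is devoted to the closed formula.

\subsection*{Note on related work}
The statement of Lemma~\ref{det} is known. It is \cite[Proposition~4.6]{XZ26a}, and for $F$-liftings of prime power order it is \cite[Lemma~2.8]{GLM23}. The comparison of eigenspaces behind it comes from \cite[Lemma~2.6]{GLM23} and \cite[Lemma~4.3]{XZ26a}; see also \cite[Lemma~3.2]{OY19} and \cite[Theorem~4.2]{Zhe22}. We prove the lemma in full, directly from the differential of $F$. Example~\ref{Klein} is \cite[Example~1.10]{GLM23}, with the smoothness checked. Viewing an $F$-lifting as a splitting of $\Gamma$ is standard, see \cite[\S1]{XZ26b}, and the translation into characters is recorded for cubics in \cite[\S3.1]{FWZ26}. Our contribution is the observation that a power of the determinant is already a splitting character on the whole of $\Gamma$, so that the rest of the earlier proofs can be dispensed with.

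\section{Liftings and the stabilizer of a form}
\label{sec:stabilizer}

In this section we set up the lifting problem, and we show that it can have a negative answer as soon as $d$ and $n+2$ share a prime factor.

Let $V$ be a complex vector space of dimension $n+2\geq 3$ and let $\pi\colon\GL(V)\to\PGL(V)$ be the quotient map. We write $\mu_q$ for the group of $q$-th roots of unity, which we also regard as a group of scalar matrices. For a form $F\in S^d(V^*)$ and $v\in V$, we denote by $DF_v\in V^*$ the differential of $F$ at $v$. It is homogeneous of degree $d-1$ in $v$. By the Jacobian criterion and Euler's identity $DF_v(v)=d\cdot F(v)$, the hypersurface $X\subset\PP(V)$ defined by $F$ is smooth if and only if $DF_v\neq0$ for all $v\neq 0$. We put
$$\Lin(X)=\{\pi(g)\mid g\in\GL(V),\ F\circ g \text{ is a scalar multiple of } F\}\,.$$
The setting of the problem is the following theorem of Matsumura and Monsky \cite[Theorems~1 and~2]{MM64}; for plane curves, see \cite{Cha78}.

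\begin{theorem}\label{MM}
If $X\subset\PP(V)$ is a smooth hypersurface of degree $d\geq3$ and $(n,d)\neq(1,3),(2,4)$, then $\Lin(X)$ is finite, and restriction to $X$ identifies it with $\Aut(X)$.
\end{theorem}

\begin{definition}[{see \cite[\S4]{OY19}}]
Let $\Gamma=\{g\in\GL(V)\mid F\circ g=F\}$ be the stabilizer of $F$. An \emph{$F$-lifting} of a subgroup $G\subseteq\Lin(X)$ is a subgroup $\tG\subseteq\Gamma$ that $\pi$ maps isomorphically onto $G$. If one exists, $G$ is called \emph{$F$-liftable}.
\end{definition}

Since $F\circ(\lambda g)=\lambda^d\,F\circ g$ for $\lambda\in\CC^\times$, every element of $\Lin(X)$ has a representative in $\Gamma$, unique up to a factor in $\mu_d$. In the situation of Theorem~\ref{MM} we thus have an exact sequence of finite groups
\begin{equation}\label{sequence}
1\longrightarrow\mu_d\longrightarrow\Gamma\overset{\pi}{\longrightarrow}\Aut(X)\longrightarrow1\,.
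\end{equation}

\begin{example}\label{Klein}
Let $d\geq 3$, choose coordinates $x_i$ on $V$ indexed by $i\in\ZZ/(n+2)\ZZ$, and let $X_K$ be the hypersurface defined by the Klein form
$$K=\sum_i x_i^{d-1}x_{i+1}\,.$$
At a common zero of the partial derivatives of $K$ we have $x_{i-1}^{d-1}=(1-d)x_i^{d-2}x_{i+1}$ for all $i$. The product of these equations is $P^{d-1}=(1-d)^{n+2}P^{d-1}$, where $P=\prod_i x_i$, so some coordinate vanishes. The same equations show that $x_i=0$ implies $x_{i-1}=0$, so all coordinates vanish. Hence $X_K$ is smooth.

Suppose that a prime $p$ divides both $d$ and $n+2$, and let $\xi\in\CC^\times$ have order $p$. The map $g\colon(x_i)_i\mapsto(\xi^ix_i)_i$ is well defined, satisfies $g^p=\Id$, and multiplies the $i$-th monomial of $K$ by $\xi^{id+1}=\xi$. Thus $\pi(g)\in\Lin(X_K)$. A $K$-lifting of $\Lin(X_K)$ would contain an element $\lambda g$ with $(\lambda g)^p=\Id$, that is, with $\lambda^p=1$. But then $K\circ(\lambda g)=\lambda^d\xi K=\xi K\neq K$. Therefore $\Lin(X_K)$ is not $K$-liftable.
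\end{example}

\section{The determinant of a matrix fixing a smooth form}
\label{sec:determinant}

Smoothness enters the construction of the lifting through the next lemma. Note that $g$ may have larger order than $\pi(g)$, so nothing is assumed about the liftability of $\pi(g)$.

\begin{lemma}\label{det}
Let $F\in S^d(V^*)$ define a smooth hypersurface of degree $d\geq3$. If $g\in\Gamma$ has finite order $q$ prime to $d-1$, then $\det(g)^d=1$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_{\lambda\in\mu_q}V_\lambda$, where $V_\lambda=\ker(g-\lambda\Id)$ may be zero. Differentiating $F\circ g=F$ gives, for $v\in V_\lambda$ and $w\in V_\nu$,
$$DF_v(w)=DF_{gv}(gw)=\lambda^{d-1}\nu\,DF_v(w)\,.$$
So $DF_v$ vanishes on every $V_\nu$ with $\nu\neq\lambda^{1-d}$. If $v\neq0$, then by smoothness it does not also vanish on $V_{\lambda^{1-d}}$. Thus, as $w$ runs over a basis of $V_{\lambda^{1-d}}$, the forms $v\mapsto DF_v(w)$ of degree $d-1$ have no common zero in $V_\lambda\setminus\{0\}$. This requires at least as many forms as variables \cite[Chapter~I, Theorem~7.2]{Har77}, so
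$$\dim V_\lambda\leq\dim V_{\lambda^{1-d}}\qquad\text{for all }\lambda\in\mu_q\,.$$
Since $q$ is prime to $d-1$, the map $\lambda\mapsto\lambda^{1-d}$ permutes $\mu_q$. Summed over $\lambda$, both sides therefore give $\dim V$, and each inequality is an equality. Hence $g$ and $g^{1-d}$ have the same eigenvalues with the same multiplicities, and $\det(g)=\det(g)^{1-d}$.
\end{proof}

\section{Lifting the full automorphism group}
\label{sec:main}

We can now prove the theorem of Gonz\'alez-Aguilera, Liendo and Montero.

\begin{theorem}\label{main}
For integers $n\geq1$ and $d\geq3$ with $(n,d)\neq(1,3),(2,4)$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item For every $F\in S^d(V^*)$ defining a smooth hypersurface $X\subset\PP(V)$, the group $\Aut(X)$ is $F$-liftable.
\item $\gcd(d,n+2)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{Klein} shows that $(i)$ implies $(ii)$.

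Assume $(ii)$, let $F$ define a smooth hypersurface $X$, and let $m$ be the largest divisor of $|\Gamma|$ prime to $d$. Every prime factor of $|\Gamma|/m$ divides $d$, so for each $g\in\Gamma$ the order of $g^m$ is prime to $d-1$. By Lemma~\ref{det} applied to $g^m$, we obtain a homomorphism
$$\chi\colon\Gamma\longrightarrow\mu_d\,,\qquad\chi(g)=\det(g)^m\,.$$
For $\lambda\in\mu_d$ we have $\chi(\lambda g)=\lambda^{m(n+2)}\chi(g)$, and $\lambda\mapsto\lambda^{m(n+2)}$ is a bijection of $\mu_d$ because $m(n+2)$ is prime to $d$. So each coset $\mu_d\,g$ contains exactly one element of $\ker\chi$. By \eqref{sequence}, this says that $\pi$ maps $\ker\chi$ isomorphically onto $\Aut(X)$.
\end{proof}

\begin{remark}
The lifting just obtained involves no choices:
$$\ker\chi=\{g\in\GL(V)\mid F\circ g=F\text{ and the order of }\det(g)\text{ is prime to }d\}\,.$$
In general the smaller group $\Gamma\cap\SL(V)$ will not do. For the Fermat cubic surface, the three elements of $\Gamma$ that induce a given transposition of coordinates have determinants $-\lambda^4\neq1$, with $\lambda\in\mu_3$.
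\end{remark}

\section{A formula for the lifting over an arbitrary field}
\label{sec:formula}

This section is independent of the two preceding ones. We now let $V$ have dimension $n+2$ over an arbitrary field $k$, and we define $\Lin(X)$ and $F$-liftings as before. Let $d\geq 3$ and put $e=(d-1)^{n+1}$. We use the following classical facts, for which we refer to \cite{Dem12} and \cite[\S4]{BJ14}. The discriminant $\Disc(F)$ of a form $F$ of degree $d$ in $n+2$ variables is a polynomial over $\ZZ$ in the coefficients of $F$. Over any field, it is nonzero exactly when $F$ defines a smooth hypersurface, and
\begin{equation}\label{disc}
\Disc(cF)=c^{(n+2)e}\Disc(F)\,,\qquad\Disc(F\circ g)=\det(g)^{de}\Disc(F)
\end{equation}
for all $c\in k$ and $g\in\GL(V)$. The weight of the discriminant has been used in a related way by Arsie and Vistoli \cite{AV04}, to compute Picard groups of stacks of cyclic covers.

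\begin{proposition}\label{formula}
Let $F\in S^d(V^*)$ define a hypersurface $X$ that is smooth over $k$. Assume that $\gcd(d,n+2)=1$, and choose integers $a,b$ with $a(n+2)e+bd=1$. For $g\in\GL(V)$ with $F\circ g=c(g)F$, put
$$s(g)=\det(g)^{-ae}\,c(g)^{-b}\,g\,.$$
Then the elements $s(g)$ form an $F$-lifting of $\Lin(X)$.
\end{proposition}

\begin{proof}
The integers $a,b$ exist because $e$ is prime to $d$. Both $\det$ and $c$ are characters of $\pi^{-1}(\Lin(X))$, so $s$ is a homomorphism. We have $\pi(s(g))=\pi(g)$, and $s(\lambda\Id)=\lambda^{1-a(n+2)e-bd}\Id=\Id$ for $\lambda\in k^\times$. Hence $s$ induces a section of $\pi$ over $\Lin(X)$. Finally, \eqref{disc} and $\Disc(F)\neq0$ give $\det(g)^{de}=c(g)^{(n+2)e}$, so that
\[
F\circ s(g)=\det(g)^{-ade}\,c(g)^{1-bd}\,F=c(g)^{1-a(n+2)e-bd}\,F=F\,.\qedhere
\]
\end{proof}

\end{document}
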